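\documentclass[12pt]{article}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\comp}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\ext}{\mathrm{E}}
\newcommand{\dbar}{\overline{\partial}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Norm-preserving extension of holomorphic sections\\
and the optimal constant in the sup-norm extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We prove that the holomorphic sections of all high powers $L^p$ of a positive line bundle extend from a subvariety with exactly the same sup-norm if and only if the subvariety is smooth and totally geodesic.

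For an arbitrary submanifold, we show that the optimal extension constant is $1+\Lambda^2/(8\pi p)+O(p^{-6/5})$, where $\Lambda$ is the largest sum of positive principal curvatures, and that the $L^2$-minimal extension operator realizes it up to the remainder. For a singular subvariety, the constant is asymptotically at least $\sqrt2$, and this gap is sharp.

\tableofcontents

\section{Introduction}

This article is concerned with the amount by which the sup-norm of a holomorphic section has to grow when the section is extended from a subvariety. We compute this amount for submanifolds and high powers of a positive line bundle. We also find all subvarieties for which there is no growth at all.

More precisely, let $X$ be a connected complex manifold of dimension $n$, and let $(L,h)$ be a positive line bundle over it, with curvature $R^L$. We endow $X$ with the K\"ahler metric
\begin{equation}
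 g^{TX}:=\omega(\cdot,J\cdot),\qquad \omega:=\frac{\sqrt{-1}}{2\pi}R^L .
\end{equation}
Let $Y\subset X$ be a closed reduced subvariety of pure dimension $m<n$. We write $\|\cdot\|$ for the sup-norm induced by $h$, and $H^0_\infty$ for the spaces of bounded holomorphic sections. The \emph{extension constant} $c_p(Y)\in[1,+\infty]$ is the least $c$ such that every $s\in H^0_\infty(Y,L^p)$ has a holomorphic extension $f$ to $X$ with
\begin{equation}
 \|f\|\le c\,\|s\| .
\end{equation}
By Montel's theorem, $c_p(Y)=1$ means that every section has an extension of the same norm.

For compact $X$, the results of Zhang \cite[Theorem 2.2]{Zhang}, Bost \cite[Theorem A.1]{Bost} and Randriambololona \cite[Th\'eor\`eme B]{Rand} give $c_p(Y)\le e^{\epsilon p}$ for any $\epsilon>0$ and large $p$. This estimate is a basic tool in Arakelov geometry. For smooth $Y$, Finski \cite[Theorem 1.10]{Fin} improved it to
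\begin{equation}\label{eq_finski}
 c_p(Y)\le 1+C/\sqrt p
\end{equation}
through his asymptotic expansion of the Ohsawa--Takegoshi extension operator. To our knowledge, (\ref{eq_finski}) is the best published bound for general submanifolds, and no lower bound other than $c_p(Y)\ge 1$ has appeared for them.

To state the results, suppose that $Y$ is smooth, and let $N$ be the orthogonal complement of $TY$ in $TX|_Y$. The second fundamental form at $y\in Y$ is a complex quadratic map $Q:T_yY\to N_y$. For each unit vector $\nu\in N_y$, there are unitary coordinates on $T_yY$ in which
\begin{equation}\label{eq_takagi}
 \langle Q(z),\nu\rangle=\lambda_1z_1^2+\dots+\lambda_mz_m^2,\qquad \lambda_i\ge0 .
\end{equation}
The numbers $\pm\lambda_i$ are the principal curvatures of $Y$ in the direction $\nu$. We put
\begin{equation}
 \Lambda:=\sup_{y,\nu}\,(\lambda_1+\dots+\lambda_m).
\end{equation}
Thus $\Lambda=0$ if and only if $Y$ is totally geodesic. Our main result is the following trichotomy.

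\begin{thm}\label{thm_main}
Assume that $X$ is compact.
\begin{enumerate}
\item[(i)] If $Y$ is smooth and totally geodesic, then $c_p(Y)=1$ for all large $p$.
\item[(ii)] If $Y$ is smooth but not totally geodesic, then $\Lambda>0$ and
\begin{equation}
 c_p(Y)=1+\frac{\Lambda^2}{8\pi p}+O(p^{-6/5}).
\end{equation}
\item[(iii)] If $Y$ is singular, then $\liminf_{p\to\infty}c_p(Y)\ge\sqrt2$. There are $X,Y,L,h$ with $c_p(Y)\to\sqrt2$.
\end{enumerate}
In particular, if norm-preserving extension holds for infinitely many $p$, then $Y$ is a totally geodesic submanifold, and it holds for all large $p$.
\end{thm}

\begin{rem}
a) For bounded holomorphic functions on a domain, the description of the subvarieties with norm-preserving extension is a classical problem, going back to Rudin \cite{Rudin}. Under a polynomial convexity assumption, they are the retracts in the bidisc, by Agler--McCarthy \cite{AM}. In strongly linearly convex domains, they are totally geodesic for the Kobayashi metric, by Kosi\'nski--McCarthy \cite{KM}. On a retract, one extends by composition. In (i) there is in general no retraction to compose with.

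b) Totally geodesic submanifolds also appear in \cite[Theorem 1.1]{Fin}, as those for which a Gaussian approximation of the $L^2$-minimal extension is better than usual.
\end{rem}

The statements on submanifolds do not require compactness. Assume that the triple $(X,Y,g^{TX})$ has \emph{bounded geometry}, as in \cite[\S2.1]{Fin}. This means that the injectivity radii of $X$ and $Y$ and the radius of a geodesic tubular neighborhood of $Y$ are bounded below, and that the curvature of $X$ and the second fundamental form are bounded with all their covariant derivatives. It is automatic if $X$ is compact and $Y$ is smooth.

By \cite[\S4]{Fin}, for large $p$, restriction is a bounded surjection between the spaces $H^0_{(2)}$ of holomorphic sections which are square integrable for the Riemannian volume forms. Let $\ext_p$ be its right inverse given by the extension of minimal $L^2$-norm. We denote by $\|\ext_p\|_\infty$ the operator norm of $\ext_p$ with respect to the sup-norms.

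\begin{thm}\label{thm_asymp}
Assume that $(X,Y,g^{TX})$ has bounded geometry. Then, as $p\to\infty$,
\begin{equation}\label{eq_asymp}
 c_p(Y)=1+\frac{\Lambda^2}{8\pi p}+O(p^{-6/5}),\qquad
 \|\ext_p\|_\infty=1+\frac{\Lambda^2}{8\pi p}+O(p^{-6/5}).
\end{equation}
\end{thm}

\begin{rem}
a) So $\ext_p$ is optimal for the sup-norm to second order, even among nonlinear extension procedures. How far $\ext_p$ is optimal for norms other than $L^2$ was asked in \cite[Remark 1.11]{Fin} for finite exponents. Here we treat only the exponent $\infty$.

b) The second term of the optimal $L^2$-constant was computed by Finski \cite{Fin2}, and is given by the scalar curvatures of $X$ and $Y$. The second term in (\ref{eq_asymp}) involves neither of them.
\end{rem}

\begin{thm}\label{thm_exact}
Assume that $(X,Y,g^{TX})$ has bounded geometry and that $Y$ is totally geodesic. Then for all large $p$ there is a linear map $\mathrm F_p:H^0_\infty(Y,L^p)\to H^0_\infty(X,L^p)$ such that
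\begin{equation}
 (\mathrm F_ps)|_Y=s,\qquad \|\mathrm F_ps\|=\|s\|\qquad\text{for all } s .
\end{equation}
\end{thm}

We now describe two applications. The first one shows that retractions do reappear at the infinitesimal level. Let $Y_1$ be the first infinitesimal neighborhood of $Y$, defined by the square of its ideal sheaf $\mathcal I$.

\begin{cor}\label{cor_retract}
Let $X$ be projective and $L$ ample. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a positive metric on $L$ for which $c_p(Y)=1$ for all large $p$.
\item[(ii)] $Y$ is smooth, and there is a holomorphic retraction $\varpi:Y_1\to Y$ with $L|_{Y_1}\simeq\varpi^*(L|_Y)$.
\end{enumerate}
If $X=\proj^n$ and $Y$ is connected, they hold if and only if $Y$ is a linear subspace.
\end{cor}

The second one concerns homogeneous polynomials of degree $p$, with the sup-norm over the unit sphere.

\begin{cor}\label{cor_proj}
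Endow $\mathcal O(1)\to\proj^n$ with the Fubini--Study metric. If $Y$ is connected and is not a linear subspace, then $\liminf p\,(c_p(Y)-1)\ge1/8$. For the quadric $Y=\{2x_0x_{m+1}=x_1^2+\dots+x_m^2\}\subset\proj^{m+1}$, we have $\lim p\,(c_p(Y)-1)=m^2/8$.
\end{cor}

Let us indicate where the arguments come from. The analytic input consists of H\"ormander's $L^2$-estimates, used to build peak sections as in Tian \cite{Tian}, and the exponential decay of the Bergman kernel, due to Ma--Marinescu \cite{MM}. We express $\ext_p$ through the adjoint of the restriction, as Finski does in \cite{Fin2}. The first-order term of $\ext_p$ was found in \cite[Theorem 1.6]{Fin}, and we rederive it in the form we need. The upper bound then comes from a study of the points where $|\ext_ps|$ is maximal.

The lower bound is more delicate. The natural test section is $z_1\cdots z_m$, whose norm is maximal on a torus. For $m\ge2$ it does not suffice, since the curvature perturbs this norm along the torus at the very order we want to detect. We therefore modulate it by a polynomial of degree of order $\log p/\log\log p$. The modulation is strong enough to fix the position of the maxima, and it oscillates too fast for any bounded extension to take advantage of it. For singular $Y$, we use a lemma of Glazyrin--Karasev--Polyanskii \cite{GKP} on the zeros of homogeneous polynomials.

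The plan of the article is the following. Section \ref{sect_local} sets up the local analysis. Section \ref{sect_upper} contains the upper bounds and the proof of Theorem \ref{thm_exact}. Section \ref{sect_lower} contains the lower bounds. In Section \ref{sect_appl}, we deduce Theorem \ref{thm_main} and the corollaries.

\medskip\noindent\textbf{Notations.} Throughout, $p$ is large and
\begin{equation}
 t:=(\pi p)^{-1/2}.
\end{equation}
Distances $\dist_t$ and norms of tensors refer to the rescaled metric $t^{-2}g^{TX}$; only $Q$, $\lambda_i$ and $\Lambda$ are computed with $g^{TX}$. We put $d\mu_X:=p^n\,dv_X$ and $d\mu_Y:=p^m\,dv_Y$, where $dv_X,dv_Y$ are the Riemannian volume forms of $g^{TX}$. Lebesgue measure is $d\lambda$. The positive constants $C,c,\delta$ may change from line to line. They, and the $O$- and $o$-terms, are independent of $p$, of the sections and of the base point of the chart in use.

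\section{Rescaled charts and peak sections}\label{sect_local}

In this section we fix the coordinates used in all later computations, and approximate the sections which represent Taylor coefficients. We assume bounded geometry. The statements which do not mention $Y$ use it only for $X$.

\subsection{Normal coordinates adapted to a submanifold}\label{sect_charts}

Fix $x_0\in X$ and a unitary basis of $T_{x_0}X$. There are holomorphic coordinates $Z$, $|Z|<2r$, centered at $x_0$ and inducing this basis, and a holomorphic frame $e$ of $L$, such that
\[
 -\log|e|_h^2=\pi|Z|^2+\varphi_4(Z)+O(|Z|^5),
\]
where $\varphi_4$ is a real polynomial of bidegree $(2,2)$. These are Bochner's normal coordinates \cite{Bochner}, truncated at order four. The radius $r$ and the bounds on $\varphi_4$, the remainder and its derivatives are uniform. Indeed, one starts from the uniform holomorphic charts and frames of \cite[\S2.5]{Fin} and makes polynomial changes of bounded size.

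We always work in the variable $x=Z/t$, and call it \emph{the chart at $x_0$}. A section $f$ of $L^p$ is identified with its coefficient $f(x)$ in the frame $e^p$. Then $|f|_h^2=|f(x)|^2e^{-\Phi(x)}$, and
\begin{equation}\label{eq_phi}
 \Phi(x)=|x|^2+t^2\Phi_4(x)+O(t^3|x|^5),\qquad d\mu_X=\pi^{-n}\big(1+O(t^2|x|^2)\big)d\lambda(x),
\end{equation}
with $\Phi_4=\varphi_4/\pi$. The rescaled metric is Euclidean up to $O(t^2|x|^2)$, and its Christoffel symbols are $O(t^2|x|)$.

If $x_0=y\in Y$, we take the first $m$ basis vectors tangent to $Y$, and write $x=(z,w)\in\comp^m\times\comp^{n-m}$. In the chart, $Y$ is a graph $w=\gamma(z)$. Since the Christoffel symbols vanish at the origin,
\begin{equation}\label{eq_graph}
 \gamma(z)=\frac t2\,Q(z)+O(t^2|z|^3).
\end{equation}
A section on $Y$ is viewed as a function of $z$. Its weight is $\Phi_Y(z):=\Phi(z,\gamma(z))$, and
\begin{equation}\label{eq_phiy}
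 \Phi_Y(z)=|z|^2+t^2R(z)+O(t^3|z|^5),\qquad d\mu_Y=\pi^{-m}\big(1+O(t^2|z|^2)\big)d\lambda(z),
\end{equation}
where $R(z):=\Phi_4(z,0)+|Q(z)|^2/4$ is real of bidegree $(2,2)$.

We choose $r$ so small that $\dist_t(x_0,x)$ and $|x|$ agree up to a factor $2$, and that
\begin{equation}\label{eq_tenth}
 \big|\Phi(x)-|x|^2\big|\le|x|^2/10,\qquad \big|\Phi_Y(z)-|z|^2\big|\le|z|^2/10 .
\end{equation}
On balls of fixed radius the weights are bounded, so Cauchy's inequalities control the derivatives of a holomorphic section by its sup-norm.

\subsection{Sections representing the Taylor coefficients}

Let $B_p$ be the orthogonal projection onto $H^0_{(2)}(X,L^p)$, and let $K$ be its kernel with respect to $d\mu_X$. By Ma--Marinescu \cite[Theorem 1]{MM},
\begin{equation}\label{eq_decay}
 |K(x,x')|\le Ce^{-c\dist_t(x,x')}.
\end{equation}
By \cite[\S3.1]{Fin}, for each fixed $\delta>0$, large $p$, and all $x\in X$, $y\in Y$,
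\begin{equation}\label{eq_int}
 \int_Xe^{-\delta\dist_t(x,\cdot)}d\mu_X\le C,\qquad \int_Ye^{-\delta\dist_t(y,\cdot)}d\mu_Y\le C .
\end{equation}
Hence, for small $\delta$, the operator $B_p$ preserves up to a constant any pointwise bound by $e^{-\delta\dist_t(x_0,\cdot)}$. Comparing $x\in X$ with a nearest point of $Y$, we also get
\begin{equation}\label{eq_inty}
 \int_Ye^{-\delta\dist_t(x,\cdot)}d\mu_Y\le Ce^{-\delta\dist_t(x,Y)/2}.
\end{equation}
Let $\chi(x)\in[0,1]$ be a fixed smooth function of $t|x|$, equal to $1$ for $|x|\le r/(2t)$ and compactly supported in $|x|<r/t$.

\begin{lem}\label{lem_cutoff}
Let $f$ be holomorphic on $|x|<r/t$, with $|f|_h=O(e^{-cp})$ for $|x|\ge r/(2t)$. Then $\|B_p(\chi f)-\chi f\|=O(e^{-c'p})$ for some $c'>0$. The same holds on $Y$, for the variable $z$ and the Bergman projection $B_p^Y$ of $Y$.
\end{lem}

\begin{proof}
The section $u=\chi f-B_p(\chi f)$ is the $L^2$-minimal solution of $\dbar u=f\dbar\chi$, and the right-hand side is exponentially small. The manifolds $X$ and $Y$ are complete K\"ahler with bounded Ricci curvature. So for large $p$, H\"ormander's estimate in the form \cite[Th\'eor\`eme 4.1]{Dem} shows that the $L^2$-norm of $u$ is exponentially small. By the Bochner--Martinelli formula on the unit ball of the chart at any point, $\|u\|\le C(\|u\|_{L^2(d\mu)}+\|\dbar u\|)$.
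\end{proof}

For $\alpha\in\mathbb N^n$, let $K_\alpha\in H^0_{(2)}(X,L^p)$ be defined by
\begin{equation}
 \int_X\langle f,K_\alpha\rangle\,d\mu_X=\partial^\alpha f(0),\qquad f\in H^0_{(2)}(X,L^p),
\end{equation}
where the derivative is taken in the chart at $x_0$.

\begin{lem}\label{lem_peak}
We have $|K_\alpha|_h\le C_\alpha e^{-\delta\dist_t(x_0,\cdot)}$ on $X$, and
\begin{equation}
 |K_\alpha-x^\alpha|_h\le C_\alpha t^2e^{-\delta|x|}\qquad\text{for } |x|\le r/(2t).
\end{equation}
\end{lem}

\begin{proof}
Since $\chi$ is radial, distinct monomials are orthogonal for $\chi e^{-|x|^2}d\lambda$. So for holomorphic $f$,
\[
 \pi^{-n}\int f\,\overline{x^\alpha}\,\chi e^{-|x|^2}d\lambda=\theta_\alpha\,\partial^\alpha f(0),\qquad\theta_\alpha=1+O(e^{-cp}).
\]
This means that $\theta_\alpha K_\alpha=B_p(\chi x^\alpha\kappa)$, where $\kappa:=\pi^{-n}e^{\Phi-|x|^2}d\lambda/d\mu_X$. By (\ref{eq_phi}) and (\ref{eq_tenth}), $|\kappa-1|\le Ct^2(1+|x|^4)e^{|x|^2/10}$. Hence $\chi x^\alpha(\kappa-1)$ and its image under $B_p$ are $O(t^2e^{-\delta\dist_t(x_0,\cdot)})$. Similarly, $B_p(\chi x^\alpha)=O(e^{-\delta\dist_t(x_0,\cdot)})$. Finally, $B_p(\chi x^\alpha)-\chi x^\alpha=O(e^{-cp})$ by Lemma \ref{lem_cutoff}, and this is $O(t^2e^{-\delta|x|})$ on the chart.
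\end{proof}

\section{Upper bounds for the extension constant}\label{sect_upper}

Here we prove the upper bounds in (\ref{eq_asymp}) and Theorem \ref{thm_exact}. In Section \ref{sect_jets}, we compute the normal derivatives of $\ext_ps$. In Section \ref{sect_max}, we show that the first of them governs the sup-norm. In Section \ref{sect_exact}, we make it vanish when $Y$ is totally geodesic.

For a section $f$ over $X$, we denote by $Df$ the section of $N^*\otimes L^p$ over $Y$ obtained by restricting $\nabla^{1,0}f$ to $N$. In the chart at $y$, we have $Df(y)=\sum_j\partial_{w_j}f(0)\,dw_j$.

\subsection{Normal derivatives of the minimal extension}\label{sect_jets}

Write $Q=(Q_1,\dots,Q_{n-m})$. Let $\overline Q_j(\partial)$ be the operator obtained from $Q_j$ by conjugating the coefficients and replacing $z$ by $\partial/\partial z$. For $g\in H^0_\infty(Y,L^p)$, put
\begin{equation}
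 Gg:=\int_YK(\cdot,y')\,g(y')\,d\mu_Y(y').
\end{equation}
By (\ref{eq_decay}) and (\ref{eq_inty}), $Gg$ is holomorphic and $|Gg|_h\le C\|g\|e^{-\delta\dist_t(\cdot,Y)}$. Let $\res$ be the restriction to $Y$.

\begin{prop}\label{prop_jets}
The operator $\res\circ G$ on $H^0_\infty(Y,L^p)$ is $\mathrm{Id}+O(t^2)$. The linear extension operator $G\circ(\res\circ G)^{-1}$ coincides with $\ext_p$ on $H^0_{(2)}(Y,L^p)$, and we denote it by $\ext_p$ as well. For $\|s\|\le1$, we have
\begin{equation}\label{eq_edecay}
 |\ext_ps|_h\le Ce^{-\delta\dist_t(\cdot,Y)},
\end{equation}
and, in the chart at any $y\in Y$,
\begin{equation}\label{eq_ejets}
 \partial_{w_j}\ext_ps(0)=\frac t2\,\overline Q_j(\partial)s(0)+O(t^2),\qquad
 |\partial_w^\beta\ext_ps(0)|\le C_\beta t^2\quad\text{for } |\beta|\ge2 .
\end{equation}
\end{prop}

\begin{proof}
Let $\|g\|\le1$. The reproducing property of $K$ gives
\[
 \partial^\alpha(Gg)(0)=\int_Y\langle g,K_\alpha\rangle\,d\mu_Y .
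\]
Take $\alpha=(0,\beta)$. By Lemma \ref{lem_peak} and (\ref{eq_int}), up to $O(t^2)$ we may integrate only over $|z|<r/(4t)$, and replace $K_\alpha$ by $w^\beta=\gamma(z)^\beta$. By (\ref{eq_phiy}) and (\ref{eq_tenth}), we have $|g(z)|\le e^{0.55|z|^2}$ and $|e^{-\Phi_Y}-e^{-|z|^2}|\le Ct^2|z|^4e^{-0.9|z|^2}$. Therefore
\[
 \partial_w^\beta(Gg)(0)=\pi^{-m}\int_{|z|<r/(4t)}g(z)\,\overline{\gamma(z)^\beta}\,e^{-|z|^2}d\lambda(z)+O(t^2).
\]
We insert (\ref{eq_graph}) and use again the orthogonality of monomials. The result is $g(0)+O(t^2)$ for $\beta=0$. It is $\frac t2\overline Q_j(\partial)g(0)+O(t^2)$ if $\partial_w^\beta=\partial_{w_j}$, and $O(t^2)$ for $|\beta|\ge2$.

The case $\beta=0$ shows that $\res\circ G=\mathrm{Id}+O(t^2)$. So this operator is invertible on the Banach space $H^0_\infty(Y,L^p)$. Applying the above to $g=(\res\circ G)^{-1}s=s+O(t^2)$, we get (\ref{eq_edecay}) and (\ref{eq_ejets}).

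On $H^0_{(2)}$, the operator $G$ is the adjoint of the bounded surjection $\res$. Hence the $L^2$-minimal extension of $s\in H^0_{(2)}(Y,L^p)$ is $Gg'$ for some $g'\in H^0_{(2)}(Y,L^p)$. Square integrable holomorphic sections are bounded, by the mean value inequality. So $g'=(\res\circ G)^{-1}s$.
\end{proof}

\subsection{Location of the maximum, a proof of the upper bounds in Theorem \ref{thm_asymp}}\label{sect_max}

\begin{lem}\label{lem_max}
Fix $C_0>0$. Let $\|s\|=1$, and let $f$ be a holomorphic extension of $s$ with $\|f-\ext_ps\|\le C_0t$. Then, for large $p$,
\begin{equation}\label{eq_max}
 \|f\|^2\le1+\sup\big\{|Df(y)|^2:\ y\in Y,\ |s(y)|_h^2\ge1-Ct^2\big\}+Ct^3 .
\end{equation}
If moreover $Df=0$ on $Y$, then $\|f\|=1$.
\end{lem}

\begin{proof}
Consider a point $x$ with $|f(x)|_h\ge1$; if there is none, there is nothing to prove. By (\ref{eq_edecay}), its distance to $Y$ is at most a constant $\rho$. Let $y$ be a nearest point of $Y$, and write $x=(z,w)$ in the chart at $y$. The point $x$ lies on a geodesic normal to $Y$ at $y$, so the bound on the Christoffel symbols gives $|w|\le2\rho$ and $|z|\le Ct|w|^2$. Put $b:=|s(0)|\le1$.

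By (\ref{eq_ejets}) and Cauchy's inequalities for $f-\ext_ps$, each Taylor coefficient of positive degree of $f(0,\cdot)$ is $O(t)$. The function $f$ is also bounded on $|x|\le4\rho$. Hence $f(0,w)=s(0)+o(1)$ uniformly on $|w|\le2\rho$. It follows that $1\le b\,e^{-|w|^2/2}+o(1)$, and so
\[
 |w|=o(1),\qquad b=1-o(1).
\]

Put $a:=|Df(y)|=O(t)$. Taylor's formula gives $|f(z,w)|\le b+a|w|+C(t|w|^2+|w|^3)$. Also, $\Phi(x)\ge|w|^2-Ct^2|w|^4$. Thus
\begin{equation}\label{eq_quad}
 1\le|f(x)|_h^2\le b^2+2ab|w|-b^2|w|^2+C(t|w|^2+|w|^3).
\end{equation}
For large $p$ this implies $1-b^2+|w|^2/2\le2a|w|$. Therefore
\[
 |w|\le4a\le Ct,\qquad 1-b^2\le Ct^2 .
\]
Now (\ref{eq_quad}) gives $|f(x)|^2_h\le b^2+a^2+Ct^3$, which proves (\ref{eq_max}). If $a=0$, then $w=0$. So $x=y$ and $|f(x)|_h\le1$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm_asymp}]
Let $\|s\|=1$, and let $y\in Y$ satisfy $|s(y)|_h^2\ge1-Ct^2$. For a unit vector $v\in\comp^m$ and $|\zeta|\le1$, by (\ref{eq_phiy}),
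\[
 \Big|s(0)+\frac{\zeta^2}2\partial_v^2s(0)\Big|\le\frac{|s(\zeta v)+s(-\zeta v)|}2+C|\zeta|^4\le1+\frac{|\zeta|^2}2+C|\zeta|^4 .
\]
Take $|\zeta|^2=t$, and choose the argument of $\zeta$ so that the two terms on the left have the same phase. We obtain
\begin{equation}\label{eq_hess}
 |\partial_v^2s(0)|\le1+Ct .
\end{equation}
For a unit normal vector $\nu$, in the coordinates (\ref{eq_takagi}) we have $\sum_j\nu_j\overline Q_j(\partial)=\sum_i\lambda_i\partial_{z_i}^2$. So (\ref{eq_ejets}) and (\ref{eq_hess}) give $|D\ext_ps(y)|\le t\Lambda/2+Ct^2$. By Lemma \ref{lem_max},
\[
 \|\ext_ps\|\le1+\frac{t^2\Lambda^2}8+Ct^3=1+\frac{\Lambda^2}{8\pi p}+O(p^{-3/2}).
\]
This holds for all bounded $s$ of norm one, so it bounds both $c_p(Y)$ and $\|\ext_p\|_\infty$.
\end{proof}

\subsection{Extensions with no normal derivative, a proof of Theorem \ref{thm_exact}}\label{sect_exact}

Assume that $Y$ is totally geodesic. Then $N$ is parallel along $Y$, and hence it is a holomorphic subbundle of $TX|_Y$. If $f$ is holomorphic, then so is $Df$. Indeed, $\dbar\nabla^{1,0}f$ is the curvature of $L^p$ applied to $f$, and $R^L(\nu,\overline v)=0$ for $(1,0)$-vectors $\nu\in N$, $v\in TY$. This is the only use we make of the assumption.

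\begin{prop}\label{prop_flat}
For large $p$, there is a linear extension operator $\mathrm F_p:H^0_\infty(Y,L^p)\to H^0_\infty(X,L^p)$ such that $D\mathrm F_ps=0$ and $\|\mathrm F_ps-\ext_ps\|\le Ct\|s\|$.
\end{prop}

\begin{proof}
Let $a\in H^0_\infty(Y,N^*\otimes L^p)$, $\|a\|\le1$. For $y'\in Y$, let $k_{y'}\in H^0_{(2)}(X,L^p)$ represent the functional $f\mapsto\langle Df(y'),a(y')\rangle$. Lemma \ref{lem_peak}, applied at $y'$, gives $|k_{y'}|_h\le Ce^{-\delta\dist_t(y',\cdot)}$. So
\[
 G'a:=\int_Yk_{y'}\,d\mu_Y(y')
\]
is holomorphic and $\|G'a\|\le C$. In the chart at $y\in Y$,
\begin{equation}\label{eq_gprime}
 \partial^\alpha(G'a)(0)=\int_Y\langle a,DK_\alpha\rangle\,d\mu_Y .
\end{equation}
Take $|\alpha|\le1$. By Lemma \ref{lem_peak} and Cauchy's inequalities, up to $O(t^2)$ we may integrate only over $|z|<r/(4t)$, and replace $DK_\alpha$ by $D(x^\alpha)$.

The forms $\vartheta_j:=d(w_j-\gamma_j(z))$ are a holomorphic frame of $N^*$, orthonormal up to $O(t|z|)$. Write $a=\sum a_j(z)\vartheta_j$, so that the $a_j$ are holomorphic and $|a_j|\le Ce^{0.55|z|^2}$. We have $\nabla^{1,0}x^\alpha=dx^\alpha-x^\alpha\partial\Phi$. At the point $(z,\gamma(z))$, the space $N$ is spanned by vectors $\partial_{w_j}+O(t|z|)$, and $|w|\le Ct|z|^2$. Hence $\partial\Phi|_N=O(t|z|^2)$, and
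\[
 D(1)=O\big(t(1+|z|)^4\big),\qquad D(w_j)=\vartheta_j+O\big(t(1+|z|)^4\big).
\]
Passing to Gaussian integrals in (\ref{eq_gprime}), as in Proposition \ref{prop_jets}, we get
\[
 G'a(0)=O(t),\qquad\partial_{w_j}(G'a)(0)=a_j(0)+O(t).
\]
In other words, $\res\,G'a=O(t)$ and $DG'a=a+O(t)$ in sup-norm. From the proof of Proposition \ref{prop_jets}, $\res\,Gg=g+O(t^2)$ and $DGg=O(t)$ for $\|g\|\le1$. Consequently, the operator
\[
 A(g,a):=\big(\res(Gg+G'a),\,D(Gg+G'a)\big)
\]
acts on the Banach space $H^0_\infty(Y,L^p)\oplus H^0_\infty(Y,N^*\otimes L^p)$ and equals $\mathrm{Id}+O(t)$. We put
\[
 \mathrm F_ps:=Gg+G'a,\qquad (g,a):=A^{-1}(s,0).
\]
Then $\mathrm F_ps$ extends $s$, and $D\mathrm F_ps=0$. Since $(g,a)=(s,0)+O(t\|s\|)$, both $\mathrm F_ps$ and $\ext_ps$ equal $Gs+O(t\|s\|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_exact}]
Apply the last assertion of Lemma \ref{lem_max} to $f=\mathrm F_ps$.
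\end{proof}

\section{Lower bounds for the extension constant}\label{sect_lower}

We now exhibit sections all of whose extensions are large. Sections \ref{sect_test} and \ref{sect_average} complete the proof of Theorem \ref{thm_asymp}. Section \ref{sect_sing} treats singular subvarieties.

\subsection{A section with prescribed maxima}\label{sect_test}

We may assume $\Lambda>0$. Choose $y$ and $\nu$ such that $\Lambda_0:=\lambda_1+\dots+\lambda_m\ge\Lambda-t$, and take the chart at $y$ in which (\ref{eq_takagi}) holds. Put $\epsilon:=t^{3/2}$, and let $k$ be the largest integer with $k^k\le t^{-29/20}$. Then $k\to\infty$ and $k=o(\log(1/t))$. So, for any fixed $C$,
\begin{equation}\label{eq_k}
 k^k=t^{-29/20+o(1)},\qquad C^kk^C=t^{o(1)}.
\end{equation}

The function $R$ from (\ref{eq_phiy}) is even. The even functions on $\{\pm1\}^m$ are spanned by the products $\prod_{i\in I}\eta_i$ with $|I|$ even. Such a product is the restriction of a Laurent monomial of degree zero, with half of the exponents in $I$ equal to $1$ and half equal to $-1$. Hence there is a Laurent polynomial $q$, homogeneous of degree zero and with bounded coefficients, such that $z_1\cdots z_m\,q(z)$ is a polynomial and
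\begin{equation}\label{eq_q}
 q(\eta)=R(\eta)/2\qquad\text{for all }\eta\in\{\pm1\}^m .
\end{equation}
We define
\begin{equation}\label{eq_u}
 u(z):=z_1\cdots z_m\big(1+\epsilon P(z)+t^2q(z)\big),\qquad P(z):=z_1^{2k-2}(z_1^2+\dots+z_m^2).
\end{equation}
Since $k=o(\log p)$, the norm $|u|_h$ is $O(e^{-cp})$ for $r/(2t)\le|z|<r/t$. By Lemma \ref{lem_cutoff}, the section $s_p:=B_p^Y(\chi u)\in H^0_{(2)}(Y,L^p)$ satisfies
\begin{equation}\label{eq_sp}
 \|s_p-\chi u\|=O(e^{-cp}).
\end{equation}

\begin{lem}\label{lem_test}
We have $\|s_p\|\le e^{-m/2}\big(1+m\epsilon+Ct^{5/2}\big)$.
\end{lem}

\begin{proof}
By (\ref{eq_sp}), it suffices to bound $|u|e^{-\Phi_Y/2}$ on $|z|<r/t$. We have $|P|\le|z|^{2k}$, so the term with $P$ contributes at most
\[
 \epsilon\,\sup_z|z|^{m+2k}e^{-0.45|z|^2}\le\epsilon\,(Ck)^{k+m/2}=t^{1/20+o(1)} .
\]
Hence
\[
 |u|e^{-\Phi_Y/2}\le\prod_i|z_i|e^{-|z_i|^2/2}+t^{1/20+o(1)} .
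\]
The product has a nondegenerate maximum $e^{-m/2}$ on the torus $|z_1|=\dots=|z_m|=1$. If $\big|\log|z_i|\big|>1/k$ for some $i$, it is at most $e^{-m/2}(1-c/k^2)$. By (\ref{eq_k}), the required bound holds at such points.

It remains to consider $z_i=e^{\sigma_i}\xi_i$ with $|\xi_i|=1$, $\sigma_i\in\mathbb R$ and $|\sigma_i|\le1/k$. There $P=O(1)$ and $|P(z)-P(\xi)|\le Ck|\sigma|$. We use (\ref{eq_phiy}), the equality $\epsilon^2=t^3$, and the inequality $2\sigma_i-e^{2\sigma_i}\le-1-\sigma_i^2$, to get
\begin{align}
 \log\big(|u|^2e^{-\Phi_Y}\big)
 &\le-m-|\sigma|^2+C\epsilon k|\sigma|+2\epsilon\Re P(\xi)+t^2(2\Re q-R)(\xi)+Ct^3\nonumber\\
 &\le-m+2\epsilon\Re P(\xi)+t^2(2\Re q-R)(\xi)+Ct^3k^2 .\label{eq_log}
\end{align}
Put $\Delta:=\sum_i|\xi_i^2-\xi_1^2|$. The function $2\Re q-R$ on the torus is uniformly Lipschitz and invariant under $\xi\mapsto e^{\sqrt{-1}\theta}\xi$. By (\ref{eq_q}), it vanishes where $\Delta=0$. So it is $O(\Delta)$. On the other hand,
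\[
 m-\Re P(\xi)=\frac12\sum_i|\xi_1^{2k-2}\xi_i^2-1|^2\ge c\Delta^2,
\]
because the $i$-th and the first of the numbers $\xi_1^{2k-2}\xi_i^2$ are at distance $|\xi_i^2-\xi_1^2|$. Thus (\ref{eq_log}) is at most
\[
 -m+2m\epsilon-c\epsilon\Delta^2+Ct^2\Delta+Ct^3k^2\le-m+2m\epsilon+Ct^4/\epsilon+Ct^3k^2 .
\]
The last two terms are $O(t^{5/2})$.
\end{proof}

\subsection{Averaging an extension, a proof of the lower bounds in Theorem \ref{thm_asymp}}\label{sect_average}

\begin{prop}\label{prop_lower}
Every holomorphic extension $f$ of $s_p$ to $X$ satisfies
\begin{equation}
 \|f\|\ge e^{-m/2}\Big(1+m\epsilon+\frac{t^2\Lambda_0^2}8-Ct^{12/5}\Big).
\end{equation}
\end{prop}

\begin{proof}
We may assume $\|f\|\le2$. For $\tau,\zeta\in\comp$, put
\[
 F(z,\tau):=f\big(z,\gamma(z)+\tau\nu\big),\qquad\tau(\zeta):=-\frac{t\Lambda_0}2\,\zeta^2 .
\]
We average over the points $z=\zeta\eta$, where $\zeta^{2k}=1$ and $\eta\in\{\pm1\}^m$. Denote the mean over all pairs $(\zeta,\eta)$ by $\mathbb M$, and let
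\[
 M_0:=\mathbb M\,\frac{F(\zeta\eta,0)}{\zeta^m\eta_1\cdots\eta_m},\qquad
 M_1:=\mathbb M\,\frac{F(\zeta\eta,\tau(\zeta))}{\zeta^m\eta_1\cdots\eta_m},\qquad
 R_0:=\mathbb M\,R(\eta).
\]

\emph{Step 1: the value of $M_0$.} We have $F(\cdot,0)=s_p$, $P(\zeta\eta)=m$ and $q(\zeta\eta)=R(\eta)/2$. So (\ref{eq_u}) and (\ref{eq_sp}) give
\begin{equation}\label{eq_m0}
 M_0=1+m\epsilon+t^2R_0/2+O(e^{-cp}).
\end{equation}

\emph{Step 2: a bound for $M_1$.} By (\ref{eq_takagi}) and (\ref{eq_graph}), for every $\eta$,
\[
 \langle\gamma(\zeta\eta),\nu\rangle=\frac{t\Lambda_0}2\,\zeta^2+O(t^2)=-\tau(\zeta)+O(t^2).
\]
The displacement by $\tau(\zeta)\nu$ therefore decreases $|w|^2$ by $t^2\Lambda_0^2/4+O(t^3)$. By (\ref{eq_phi}) and (\ref{eq_phiy}), the weight $\Phi$ at the displaced point is $m+t^2R(\eta)-t^2\Lambda_0^2/4+O(t^3)$. Hence
\begin{equation}\label{eq_m1}
 |M_1|\le\|f\|\,e^{m/2}\Big(1+\frac{t^2R_0}2-\frac{t^2\Lambda_0^2}8+Ct^3\Big).
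\end{equation}

\emph{Step 3: comparison of $M_0$ and $M_1$.} For $|\zeta|\le\sqrt k$, consider the holomorphic function
\[
 \Psi(\zeta):=2^{-m}\sum_\eta\eta_1\cdots\eta_m\big(F(\zeta\eta,\tau(\zeta))-F(\zeta\eta,0)\big)=\sum_l\Psi_l\zeta^l .
\]
A Taylor monomial $z^\alpha\tau^j$ of $F$ contributes to $\Psi$ only if $j\ge1$ and all $\alpha_i$ are odd. So $\Psi_l=0$ for $l<m+2$. Averaging $\zeta^{-m}\Psi(\zeta)$ over the $2k$-th roots of unity, we find
\[
 M_1-M_0=\sum_{j\ge1}\Psi_{m+2kj}.
\]
For $|z|\le\sqrt{mk}$ and $|\tau|\le1$, we have $|F|\le2e^{\Phi/2}\le e^{Ck}$. The Schwarz lemma in $\tau$ then gives $|\Psi|\le te^{Ck}$ for $|\zeta|\le\sqrt k$. Thus $|\Psi_l|\le te^{Ck}k^{-l/2}$, and by (\ref{eq_k}),
\begin{equation}\label{eq_alias}
 |M_1-M_0|\le te^{Ck}k^{-k}=t^{49/20+o(1)}=O(t^{12/5}).
\end{equation}
The proposition follows from (\ref{eq_m0}), (\ref{eq_m1}) and (\ref{eq_alias}); the terms with $R_0$ cancel.
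\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm_asymp}]
By Lemma \ref{lem_test} and Proposition \ref{prop_lower}, every extension $f$ of $s_p$ satisfies
\[
 \frac{\|f\|}{\|s_p\|}\ge1+\frac{t^2\Lambda^2}8-Ct^{12/5}=1+\frac{\Lambda^2}{8\pi p}-O(p^{-6/5}).
\]
Since $s_p$ is square integrable, this applies to $f=\ext_ps_p$ as well.
\end{proof}

\subsection{The gap for singular subvarieties}\label{sect_sing}

In this section $X$ is compact, and $y$ is a singular point of $Y$. Let $M$ be a germ of submanifold of minimal dimension containing the germ $(Y,y)$. Since $Y\neq M$, some nonzero holomorphic germs on $M$ vanish on $Y$. Let $d$ be the least order of vanishing at $y$ of such a germ. The minimality of $M$ gives $d\ge2$.

\begin{prop}\label{prop_sing}
We have
\begin{equation}
 \liminf_{p\to\infty}c_p(Y)\ge\Big(\frac d{d-1}\Big)^{(d-1)/2}\ge\sqrt2 .
\end{equation}
\end{prop}

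We need the following lemma, and recall its short proof.

\begin{lem}[Glazyrin--Karasev--Polyanskii \cite{GKP}]\label{lem_gkp}
Let $H\neq0$ be a homogeneous polynomial of degree $d\ge2$ on a Hermitian vector space. Let $v$ maximize $|H|$ on the unit sphere. Then $|\langle u,v\rangle|^2\le1-1/d$ for every unit vector $u$ with $H(u)=0$.
\end{lem}

\begin{proof}
We may assume that $v$ is proportional to $u+au'$, where $u'\perp u$ is a unit vector and $a\ne0$. Write $H(u+\zeta u')=\zeta g(\zeta)$. The function $|g(\zeta)|\cdot|\zeta|(1+|\zeta|^2)^{-d/2}$ is maximal at $\zeta=a$. Its second factor is strictly increasing in $|\zeta|$ up to $|\zeta|^2=1/(d-1)$. By the maximum principle for $g$, we get $|a|^2\ge1/(d-1)$. Finally, $|\langle u,v\rangle|^2=1/(1+|a|^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_sing}]
Let $H$ be the leading homogeneous term of a germ of order $d$ on $M$ which vanishes on $Y$. It is a polynomial on $T_yM$. Every limit of directions from $y$ to points of $Y$ lies in $T_yM$ and is a zero of $H$. Take $v\in T_yM$ as in Lemma \ref{lem_gkp}. In the chart at $y$, put
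\[
 f_p:=B_p\big(\chi\,\langle x,v\rangle^{d-1}\big),\qquad \mu:=\max_{\rho>0}\rho^{d-1}e^{-\rho^2/2}.
\]
By Lemma \ref{lem_cutoff}, $f_p=\chi\langle x,v\rangle^{d-1}+O(e^{-cp})$. For fixed $\rho$, the part of $Y$ in $|x|\le\rho$ shrinks to $y$ as $p\to\infty$. So Lemma \ref{lem_gkp} gives $|\langle x,v\rangle|^2\le(1-1/d+o(1))|x|^2$ on it. Outside this ball, $|f_p|_h$ is small if $\rho$ is large. Hence
\begin{equation}\label{eq_sing}
 \|f_p|_Y\|\le\big((1-1/d)^{(d-1)/2}+o(1)\big)\,\mu .
\end{equation}

Let $f$ be any extension of $f_p|_Y$. Fix a holomorphic disc in $M$ through $y$ with tangent vector $v$. After rescaling, it has the form $x(\zeta)=\zeta v+O(t|\zeta|^2)$. By the definition of $d$, the function $(f-f_p)(x(\zeta))$ vanishes to order at least $d$ at $\zeta=0$. So the coefficient of $\zeta^{d-1}$ in $f(x(\zeta))$ is $1+o(1)$. Cauchy's inequality on the circle $|\zeta|^2=d-1$ gives $\|f\|\ge(1-o(1))\mu$. We conclude by (\ref{eq_sing}).
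\end{proof}

The next example shows that $\sqrt2$ cannot be improved. For related extension problems from two crossed discs, see Agler--Kosi\'nski--McCarthy \cite{AKM}.

\begin{prop}\label{prop_cross}
Let $Y=\{x_1x_2=0\}\subset\proj^2$, and endow $\mathcal O(1)$ with the Fubini--Study metric. Then $c_p(Y)\le\sqrt2$ for all $p\ge1$.
\end{prop}

\begin{proof}
Let $g$ be holomorphic near the closed unit disc, and $|z|<1$. The Poisson integral at $z$ of $g(\zeta)/\zeta=g(0)\overline\zeta+(g(\zeta)-g(0))/\zeta$, $|\zeta|=1$, equals $g(0)\overline z+(g(z)-g(0))/z$. Hence
\begin{equation}\label{eq_schwarz}
 \big|g(z)-(1-|z|^2)g(0)\big|\le|z|\sup_{|\zeta|=1}|g(\zeta)| .
\end{equation}
In affine coordinates, a section $s$ on $Y$ is a pair of polynomials $g_1,g_2$ of degree at most $p$ with $g_1(0)=g_2(0)$. It extends by $f(z_1,z_2):=g_1(z_1)+g_2(z_2)-g_1(0)$. For $\rho^2:=|z_1|^2+|z_2|^2>0$, we have
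\[
 f(z_1,z_2)=\sum_{i=1,2}\Big(g_i(z_i)-\big(1-|z_i|^2/\rho^2\big)g_i(0)\Big).
\]
Applying (\ref{eq_schwarz}) on the disc of radius $\rho$, we get
\[
 |f|\le\frac{|z_1|+|z_2|}\rho\,(1+\rho^2)^{p/2}\|s\|\le\sqrt2\,(1+\rho^2)^{p/2}\|s\| .\qedhere
\]
\end{proof}

\section{Proofs of Theorem \ref{thm_main} and of Corollaries \ref{cor_retract}, \ref{cor_proj}}\label{sect_appl}

It remains to assemble the above results and to interpret the condition of being totally geodesic.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Part (i) follows from Theorem \ref{thm_exact}, part (ii) from Theorem \ref{thm_asymp}, and part (iii) from Propositions \ref{prop_sing} and \ref{prop_cross}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_retract}]
Assume (i). By Theorem \ref{thm_main}, $Y$ is smooth and totally geodesic. As in Section \ref{sect_exact}, differentiation along $N$ preserves holomorphicity. It defines sheaf maps
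\[
 \mathcal O_X/\mathcal I^2\to N^*,\qquad L/\mathcal I^2L\to N^*\otimes L,
\]
which satisfy the Leibniz rule and restrict to isomorphisms on $\mathcal I/\mathcal I^2$ and $\mathcal IL/\mathcal I^2L$. The kernel of the first map is a sheaf of subalgebras projecting isomorphically onto $\mathcal O_Y$. This defines $\varpi$. The kernel of the second is a module over it, projecting isomorphically onto $L|_Y$. This identifies $\varpi^*(L|_Y)$ with $L|_{Y_1}$.

Assume (ii), and fix a positive metric $h_0$ on $L$. Cover $Y$ by charts $(z,w)$ in which $Y=\{w=0\}$ and $\varpi(z,w)=z$, with frames $e$ of $L$ whose restrictions to $Y_1$ are pulled back from $Y$. Two such choices are related by
\[
 \tilde z=\tilde z(z)+O(|w|^2),\qquad \tilde e=\big(g(z)+O(|w|^2)\big)e .
\]
Let $\varphi(z)$ be the weight of $h_0|_Y$ in the frame $e$. By a partition of unity, there is a smooth metric $h_0e^{-\psi}$ near $Y$ whose weight in each such chart is $\varphi(z)+O(|w|^2)$. Along $Y$, its curvature has no terms mixing $z$ and $w$. Adding to $\psi$ a large multiple of the squared distance to $Y$ preserves this property, and makes the curvature positive near the closure of a small neighborhood $U$ of $Y$.

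Choose $l$ and sections $g_j$ generating $\mathcal I\otimes L^l$, and put $\psi':=\frac1{2l}\log\sum_j|g_j|_{h_0}^2+C$. The metric $h_0e^{-\psi'}$ is positive outside $Y$. For $C$ large, $\psi'>\psi+1$ near $\partial U$, whereas $\psi'\to-\infty$ along $Y$. A regularized maximum of $\psi$ and $\psi'$ therefore defines a smooth positive metric on $L$ over $X$, equal to $h_0e^{-\psi}$ near $Y$. For this metric, $N$ is spanned by the $\partial/\partial w_j$. So $TX|_Y=TY\oplus N$ is both orthogonal and holomorphic, and hence parallel. Thus $Y$ is totally geodesic, and (i) follows from Theorem \ref{thm_main}.

Finally, $\varpi$ splits the sequence $0\to TY\to TX|_Y\to N\to0$. By Van de Ven \cite{VdV}, a connected compact submanifold of $\proj^n$ with this property is linear. Conversely, linear subspaces are totally geodesic for the Fubini--Study metric.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_proj}]
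By Theorem \ref{thm_main}, we may assume that $Y$ is smooth. In our normalization, $\proj^n$ has holomorphic sectional curvature $4\pi$. By the Gauss equation, that of $Y$ in a unit direction $v$ is $4\pi-2|Q(v)|^2\ge4\pi-2\Lambda^2$. By Ros \cite{Ros}, a compact connected complex submanifold of $\proj^n$ whose holomorphic sectional curvature exceeds half of the ambient one is linear. Hence $\Lambda^2\ge\pi$, and the first claim follows from Theorem \ref{thm_asymp}.

The quadric is homogeneous under a group of unitary transformations. The affine coordinates $x_i/x_0=\sqrt\pi Z_i$ are normal in the sense of Section \ref{sect_charts}, and in them $Y$ is given by $Z_{m+1}=\frac{\sqrt\pi}2\sum_{i\le m}Z_i^2$. So $\Lambda=m\sqrt\pi$.
\end{proof}

\begin{rem}
For the conic, the lower bound can be checked by hand. Averaging over the circle action with weights $(0,1,2)$ shows that $x_0^{p-1}x_1$ is the best extension of its own restriction. The squared ratio of its sup-norms on $\proj^2$ and on the conic is
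\[
 \frac{(1-1/p)^{p-1}}{(1-1/(2p))^{2p-1}}=1+\frac1{4p}+O(p^{-2}).
\]
\end{rem}

\end{document}
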